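\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\hs}[1]{\left\lVert #1\right\rVert_{\mathrm{HS}}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{definition}
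\newtheorem{example}[defin]{Example}

\title[Gaussian decoupling for log-concave functions]
{Gaussian decoupling for log-concave functions\\ in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all exponents for which a product of centred log-concave functions
of jointly Gaussian random variables in Banach spaces obeys a H\"older
inequality with constant one. They are exactly the exponents for which the
analogous inequality holds between the variances of quadratic forms. This gives
a dimension-free reverse of the Gaussian correlation inequality, in which the
loss is a sum of squared correlations. The proof compares the Hessians of a
strongly log-concave measure and of its marginals along the Ornstein-Uhlenbeck
flow. We then turn to Weber's question of how the decoupling inequality of
Klein, Landau and Shucker extends to stationary processes with non-summable
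covariance. For even log-concave functions it holds if and only if the
covariance is square summable, and the sum of squares is the optimal exponent.
For fractional Brownian motion the threshold is the Hurst parameter $3/4$.
\end{abstract}

\maketitle

\section{Introduction}

Products of functions of dependent Gaussian random variables occur in
constructive field theory, in the study of small deviations and in simultaneous
inference. H\"older's inequality separates the factors of such a product, but it
needs an exponent as large as their number. A \emph{decoupling inequality} does
the same with an exponent that reflects the actual dependence. The prototypes are
the hypercontractive estimate of Nelson \cite{Nelson} and the checkerboard
estimate of Guerra, Rosen and Simon \cite{GRS}. Klein, Landau and Shucker
\cite{KLS} proved that a centred stationary Gaussian process $(X_k:\,k\in\Z^d)$
with unit variance and summable covariance $r$ satisfies
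\begin{equation}\label{eq.KLS}
 E\Big[\prod_{k\in\Lambda}f_k(X_k)\Big]\le \prod_{k\in\Lambda}\norm{f_k(X_0)}_{L^p}
\end{equation}
with $p=\sum_k\abs{r(k)}$, for all finite sets $\Lambda$ and all non-negative
Borel functions $f_k$. Chen, Dafnis and Paouris \cite{CDP} later found the
optimal exponents for arbitrary Gaussian vectors. In the stationary case their
theorem replaces the sum by the essential supremum of the spectral density.

Neither result covers processes with long memory, such as fractional Gaussian
noise with Hurst parameter $H>1/2$ or the massless free field, whose spectral
densities are unbounded. Weber \cite{Weber18} asked what form a decoupling
inequality can take when the covariance is not summable. His own estimates, see
also \cite{Weber24}, concern arbitrary functions and involve constants which
depend on $\Lambda$. For arbitrary functions some such dependence cannot be
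avoided. However, the functions met in many applications are of a special kind:
they are indicators of symmetric convex sets, as in \cite{Weber13}, or factors
$e^{-V}$ with an even convex potential $V$. For these functions the optimal
\emph{lower} estimate is known. It is the Gaussian correlation inequality, due to
\v{S}id\'ak \cite{Sidak} for intervals, to Royen \cite{Royen} for symmetric convex
sets, and to Nakamura and Tsuji \cite{NT} for centred ones.

Our aim is to find the optimal \emph{upper} estimate. Let $X_1,\dots,X_m$ be
jointly Gaussian, centred random variables in separable Banach spaces, and let
$c_1,\dots,c_m>0$. We prove in Theorem \ref{th.main} that
\begin{equation}\label{eq.intro}
 E\Big[\prod_{i=1}^m f_i(X_i)^{c_i}\Big]\le\prod_{i=1}^m\big(E[f_i(X_i)]\big)^{c_i}
\end{equation}
holds for all centred log-concave functions $f_i$ if and only if
$\Var(\sum c_iq_i(X_i))\le\sum c_i\Var(q_i(X_i))$ for all non-negative quadratic
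forms $q_i$. The criterion of \cite{CDP} for arbitrary functions is the same
condition with linear forms in place of quadratic ones. Passing from linear to
quadratic forms squares the correlations. In particular, if $\rho_{ij}$ denotes
the maximal correlation of $X_i$ and $X_j$, then closed symmetric convex sets
$K_i$ obey
\begin{equation}\label{eq.intro2}
 \prod_{i=1}^m P(X_i\in K_i)\le P(X_1\in K_1,\dots,X_m\in K_m)
 \le\prod_{i=1}^m P(X_i\in K_i)^{1/\ell_i}
\end{equation}
with $\ell_i=\sum_{j}\rho_{ij}^2$. The first inequality is Royen's. To our
knowledge the second one is new even for real random variables and intervals.

For stationary processes we obtain a complete answer to Weber's question in the
class of even log-concave functions. In this class \eqref{eq.KLS} holds for all
$\Lambda$ if and only if $p\ge\sum_k r(k)^2$, and the same is true in continuous
time with an integral in place of the sum. If either evenness or log-concavity is
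simply dropped, then the exponent jumps to the supremum of the spectral density.
Our optimality statements refer to functions, or equivalently to convex sets in
arbitrarily high dimension. We do not claim that the exponents are optimal for
indicators of intervals alone.

The proof follows the scheme of Carlen, Lieb and Loss \cite{CLL} and of Carlen and
Cordero-Erausquin \cite{CC}, in which a product inequality is derived from the
subadditivity of entropy along a heat flow. These authors compare the Fisher
information of a measure with that of its marginals. We differentiate once more,
by the formula of Bakry and \'Emery \cite{BE}, and compare Hessians. Second order
representations of entropy of this kind are known, see for example Eldan, Lehec
and Shenfeld \cite{ELS}. The additional observation is that log-concavity traps
the Hessian of a marginal between zero and the conditional expectation of a
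diagonal block of the full Hessian. The off-diagonal blocks therefore do not
contribute, and this is where the squares come from.

Two earlier works are closest to ours. Aishwarya and Rotem \cite{AR} showed that
the Gaussian logarithmic Sobolev inequality improves by a factor two for even,
strongly log-concave measures. By the usual passage to hypercontractivity this
yields \eqref{eq.intro} for two even functions of the endpoints of an
Ornstein-Uhlenbeck transition, and we claim no novelty for that case. Their result
does not address many variables with a general covariance. Milman, Nakamura and
Tsuji \cite{MNT} proved that, for even log-concave functions, the best constants
in a broad family of Brascamp-Lieb inequalities can be computed on centred Gaussian
functions. This reduces the even case of our problem to a family of determinant
inequalities, which would remain to be decided. Our argument does not use their
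theorem, and it also covers functions that are not even. Sums of squared
correlations are familiar from the central limit theorem of Breuer and Major
\cite{BM} and from the small ball estimates of Kuelbs, Li and Shao \cite{KLSh}.
Here they appear as exact exponents in a non-asymptotic inequality.

Section \ref{sc.prelim} recalls what we need about Gaussian random variables and
log-concave functions. In Section \ref{sc.entropy} we prove the entropy inequality
and its dual form in finite dimensions. Section \ref{sc.decoupling} contains the
characterisation of the exponents in Banach spaces and the estimate
\eqref{eq.intro2}. Stationary processes are treated in Section \ref{sc.stationary},
and Section \ref{sc.fbm} works out the case of fractional Brownian motion.

\section{Preliminaries}\label{sc.prelim}

All Banach spaces are real and separable, and all Gaussian random variables are
centred. We write $\gamma_n$ for the standard Gaussian measure on $\R^n$ and
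$\hs{\cdot}$ for the Hilbert-Schmidt norm. An operator is called \emph{positive} if
it is symmetric and positive semidefinite.

Let $X$ be a Gaussian random variable in a Banach space $U$. Put
$G_X:=\{\scapro{X}{u^*}:\,u^*\in U^*\}\subseteq L^2(\Omega)$. The Gram-Schmidt
procedure gives a finite or countable orthonormal basis $(\xi_k)$ of the closure of
$G_X$ which is contained in $G_X$. With $h_k:=E[\xi_kX]\in U$ one has
\begin{equation}\label{eq.series}
 X=\sum_k\xi_kh_k\qquad\text{almost surely in $U$,}
\end{equation}
see \cite[Sec.~3.5]{Bogachev}. If $X$ and $Y$ are jointly Gaussian, their
\emph{maximal correlation} is
\[
 \rho(X,Y):=\sup\big\{E[\xi\eta]:\ \xi\in G_X,\ \eta\in G_Y,\
 E[\xi^2]\le1,\ E[\eta^2]\le1\big\}.
\]
It equals the norm of the product of the orthogonal projections onto the closures
of $G_X$ and $G_Y$.

By a \emph{quadratic form} on $U$ we always mean a finite sum
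$q(u)=\sum_l\scapro{u}{u_l^*}^2$ with $u_l^*\in U^*$. To $q(X)$ we attach the
positive operator $M=\sum_l\eta_l\otimes\eta_l$ on $L^2(\Omega)$, where
$\eta_l=\scapro{X}{u_l^*}$. Every positive operator of finite rank with range in
$G_X$ arises in this way. Jointly Gaussian real variables satisfy
$\Cov(\xi^2,\eta^2)=2(E[\xi\eta])^2$. Hence, if $M'$ is attached to $q'(Y)$, then
\begin{equation}\label{eq.covq}
 \Cov\big(q(X),q'(Y)\big)=2\tr(MM').
\end{equation}

A function $f:U\to[0,\infty)$ is \emph{log-concave} if $-\log f$ is convex.
Pr\'ekopa's theorem \cite{Prekopa} states that if $f$ is log-concave on
$\R^k\times\R^l$, then $y\mapsto\int f(y,z)\,\ud z$ is log-concave, provided that it
is finite. We denote by $\C(U)$ the set of upper semicontinuous, log-concave
functions $f:U\to[0,1]$. It contains the indicators of closed convex sets. A
function $f\in\C(U)$ is \emph{centred for $X$} if $E[\xi f(X)]=0$ for all
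$\xi\in G_X$. Even functions are centred for every $X$.

\begin{lemma}\label{le.prekopa}
If $X$ is a Gaussian random variable in $U$ and $f\in\C(U)$, then
$u\mapsto E[f(X+u)]$ is log-concave on $U$.
\end{lemma}

\begin{proof}
It suffices to let $u$ vary in a line. If the sum \eqref{eq.series} is finite, the
claim is Pr\'ekopa's theorem. For continuous $f$ it follows for all $X$ by dominated
convergence. A general $f\in\C(U)$ is the decreasing limit of the continuous,
log-concave functions $u\mapsto\sup_v f(v)e^{-j\norm{u-v}}$ as $j\to\infty$.
\end{proof}

\section{Entropy of strongly log-concave measures}\label{sc.entropy}

In this section we work in finite dimensions. Let $\V_n$ be the set of convex
functions $V\in C^\infty(\R^n)$ all of whose derivatives of positive order are
bounded. These functions are Lipschitz continuous, so that $e^{-V}$ grows at most
exponentially. The first result shows that the class is stable under Gaussian
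averages. The formula for the Hessian is classical, see \cite[Sec.~4]{BL}.

\begin{lemma}\label{le.average}
Let $V\in\V_n$, and let $A$ and $B$ be matrices of sizes $n\times k$ and $n\times l$
with operator norms at most one. For $y\in\R^k$ define
\[
 W(y):=-\log\int e^{-V(Ay+Bz)}\,\gamma_l(\ud z),\qquad
 \pi_y(\ud z):=e^{W(y)-V(Ay+Bz)}\,\gamma_l(\ud z).
\]
Then $W\in\V_k$, with bounds on its derivatives which do not depend on $A$ and $B$.
Moreover,
\begin{align}
 \nabla W(y)&=\int A^\top\nabla V(Ay+Bz)\,\pi_y(\ud z),\label{eq.gradW}\\
 \hs{\nabla^2W(y)}^2&\le\int\hs{A^\top\nabla^2V(Ay+Bz)A}^2\,\pi_y(\ud z).\label{eq.hessW}
\end{align}
\end{lemma}

\begin{proof}
Differentiation under the integral gives \eqref{eq.gradW}. Suppose that
$\phi(y,z)$ is smooth and bounded, with bounded derivatives in $y$. Then
\[
 \partial_{y_j}\int\phi\,\ud\pi_y=\int\partial_{y_j}\phi\,\ud\pi_y
 -\Cov_{\pi_y}\big(\phi,\partial_{y_j}[V(Ay+Bz)]\big).
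\]
By induction, each derivative of $W$ of positive order is a polynomial in
$\pi_y$-integrals of products of $y$-derivatives of $V(Ay+Bz)$ of positive order.
This gives the uniform bounds. In particular,
\[
 \nabla^2W(y)=N(y)-\Cov_{\pi_y}\big(A^\top\nabla V\big),\qquad
 N(y):=\int A^\top\nabla^2V(Ay+Bz)A\,\pi_y(\ud z).
\]
By Pr\'ekopa's theorem $W$ is convex, and thus $0\le\nabla^2W(y)\le N(y)$. Symmetric
matrices with $0\le M\le N$ satisfy $\tr(M^2)\le\tr(MN)\le\tr(N^2)$. Jensen's
inequality for $\hs{N(y)}^2$ now yields \eqref{eq.hessW}.
\end{proof}

Let $\mu=e^{-V}\gamma_n$ be a probability measure with $V\in\V_n$ and barycentre
$b=\int x\,\mu(\ud x)$. We put
\[
 D(\mu):=-\int V\,\ud\mu,\qquad D_0(\mu):=D(\mu)-\tfrac12\abs{b}^2 .
\]
Thus $D(\mu)$ is the entropy of $\mu$ relative to $\gamma_n$, and $D_0(\mu)$ is its
entropy relative to the translate of $\gamma_n$ by $b$. For $t\ge0$ let $\mu_t$ be
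the law of $e^{-t}Y+\sqrt{1-e^{-2t}}\,Z$, where $Y$ and $Z$ are independent with laws
$\mu$ and $\gamma_n$. By the symmetry of the Ornstein-Uhlenbeck semigroup,
$\mu_t=e^{-V_t}\gamma_n$ with
\[
 V_t(x)=-\log\int\exp\Big(-V\big(e^{-t}x+\sqrt{1-e^{-2t}}\,z\big)\Big)\,\gamma_n(\ud z).
\]

\begin{prop}\label{pro.identity}
With this notation we have
\[
 D_0(\mu)=\int_0^\infty(e^{2t}-1)\int\hs{\nabla^2V_t}^2\,\ud\mu_t\,\ud t .
\]
\end{prop}

\begin{proof}
By Lemma \ref{le.average} the functions $V_t$ belong to $\V_n$, with bounds that are
uniform in $t$, and $\abs{V_t(x)}\le C(1+\abs{x})$. With $L=\Delta-x\cdot\nabla$ we
have $\partial_te^{-V_t}=Le^{-V_t}$, that is $\partial_tV_t=LV_t-\abs{\nabla V_t}^2$.
All integrands below grow at most exponentially, uniformly in $t$. This justifies
the differentiations, the limits, and the integration by parts
\begin{equation}\label{eq.ibp}
 \int L\phi\,\ud\mu_t=\int\nabla\phi\cdot\nabla V_t\,\ud\mu_t
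\end{equation}
for $\phi=V_t$ and $\phi=\abs{\nabla V_t}^2$. Define
\[
 I(t):=\int\abs{\nabla V_t}^2\,\ud\mu_t,\qquad J(t):=\int\hs{\nabla^2V_t}^2\,\ud\mu_t .
\]
From \eqref{eq.ibp} we get $\int\partial_tV_t\,\ud\mu_t=0$ and
$\frac{\ud}{\ud t}D(\mu_t)=-\int LV_t\,\ud\mu_t=-I(t)$. Since $V_t\to0$ pointwise as
$t\to\infty$, it follows that $D(\mu)=\int_0^\infty I(t)\,\ud t$.

The identity
$2\nabla V_t\cdot\nabla LV_t=L\abs{\nabla V_t}^2-2\hs{\nabla^2V_t}^2-2\abs{\nabla V_t}^2$
and \eqref{eq.ibp} imply
\begin{align*}
 I'(t)&=\int\Big(2\nabla V_t\cdot\nabla\big(LV_t-\abs{\nabla V_t}^2\big)
        +L\abs{\nabla V_t}^2\Big)\,\ud\mu_t\\
 &=2\int\Big(L\abs{\nabla V_t}^2-\nabla V_t\cdot\nabla\abs{\nabla V_t}^2\Big)\,\ud\mu_t
   -2J(t)-2I(t)=-2J(t)-2I(t).
\end{align*}
By \eqref{eq.gradW} the functions $e^t\nabla V_t$ are uniformly bounded, and they
converge pointwise to $\int\nabla V\,\ud\mu$. Gaussian integration by parts shows
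that this limit is $-b$. Hence $e^{2t}I(t)\to\abs{b}^2$, and
\[
 I(t)=e^{-2t}\Big(\abs{b}^2+2\int_t^\infty e^{2s}J(s)\,\ud s\Big).
\]
Integration over $t$ and Tonelli's theorem give the assertion.
\end{proof}

For the rest of this section we fix $c_1,\dots,c_m>0$ and matrices $A_i$ of size
$n\times k_i$ with $A_i^\top A_i=\mathrm{Id}$, and we assume that
\begin{equation}\label{eq.frame}
 \sum_{i=1}^mc_i\hs{A_i^\top MA_i}^2\le\hs{M}^2
 \qquad\text{for all positive }M\in\R^{n\times n}.
\end{equation}

\begin{prop}\label{pro.subadd}
Let $\mu=e^{-V}\gamma_n$ be a probability measure with $V\in\V_n$, and let $\mu^i$ be
its image under $A_i^\top$. Then
\[
 \sum_{i=1}^mc_iD_0(\mu^i)\le D_0(\mu).
\]
\end{prop}

\begin{proof}
Fix $i$, and complete $A_i$ to an orthogonal matrix $(A_i,B_i)$. Apply Lemma
\ref{le.average} to $V_t$, $A_i$ and $B_i$, and call the resulting function $W_t$.
If $x=A_iy+B_iz$ has law $\mu_t$, then $y$ has law $e^{-W_t}\gamma_{k_i}$, and $\pi_y$
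is the conditional law of $z$ given $y$. On the other hand, the image of $\mu_t$
under $A_i^\top$ is $(\mu^i)_t$, because $A_i^\top$ maps $\gamma_n$ to $\gamma_{k_i}$.
We may therefore apply Proposition \ref{pro.identity} to $\mu^i$, with the potentials
$W_t$. Together with \eqref{eq.hessW} this gives
\[
 D_0(\mu^i)\le\int_0^\infty(e^{2t}-1)\int\hs{A_i^\top\nabla^2V_t\,A_i}^2\,\ud\mu_t\,\ud t .
\]
The matrices $\nabla^2V_t(x)$ are positive. Multiply by $c_i$, sum over $i$, and use
\eqref{eq.frame} and Proposition \ref{pro.identity} for $\mu$.
\end{proof}

We now pass to the dual form and remove the smoothness assumptions.

\begin{prop}\label{pro.finite}
For all log-concave functions $g_i:\R^{k_i}\to[0,1]$ there exist $b_i\in\R^{k_i}$
such that
\[
 \int\prod_{i=1}^mg_i(A_i^\top x)^{c_i}\,\gamma_n(\ud x)
 \le\prod_{i=1}^m\Big(\int g_i(y+b_i)\,\gamma_{k_i}(\ud y)\Big)^{c_i}.
\]
If $\int y\,g_i(y)\,\gamma_{k_i}(\ud y)=0$, then one can take $b_i=0$.
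\end{prop}

\begin{proof}
Denote the left hand side by $S$. We can assume $S>0$.

\emph{Smooth case.} Suppose that $g_i=e^{-V^i}$ with $0\le V^i\in\V_{k_i}$. Put
$V:=\sum_ic_iV^i\circ A_i^\top+\log S$. Then $\mu=e^{-V}\gamma_n$ is a probability
measure with $V\in\V_n$. Let $b$ be its barycentre, so that $\mu^i$ has the barycentre
$b_i:=A_i^\top b$. Proposition \ref{pro.subadd} and $D(\mu)\ge D_0(\mu)$ imply
\[
 \log S=-\sum_{i=1}^mc_i\int V^i\,\ud\mu^i-D(\mu)
 \le\sum_{i=1}^mc_i\Big(-\int V^i\,\ud\mu^i-D_0(\mu^i)\Big).
\]
If $\tau_i$ is the translate of $\gamma_{k_i}$ by $b_i$, then Jensen's inequality gives
\[
 -\int V^i\,\ud\mu^i-D_0(\mu^i)
 =\int\log\Big(g_i\,\frac{\ud\tau_i}{\ud\mu^i}\Big)\,\ud\mu^i\le\log\int g_i\,\ud\tau_i .
\]
This is the claimed inequality. Since $D_0(\mu)\ge0$ and $V^i\ge0$, we also have
\begin{equation}\label{eq.boundb}
 \abs{b_i}^2\le\abs{b}^2\le2D(\mu)\le-2\log S .
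\end{equation}

\emph{General case.} For $j\in\N$ the function
$y\mapsto\inf_w\big(-\log g_i(w)+j\abs{y-w}\big)$ is non-negative, convex and
$j$-Lipschitz. As $j\to\infty$ it increases to $-\log g_i$, except possibly on the
boundary of the convex set $\{g_i>0\}$, which is a null set. Convolve it with a
smooth probability density supported in the ball of radius $j^{-2}$ around the
origin. This produces $0\le V^{i,j}\in\V_{k_i}$ such that
$g_{i,j}:=e^{-V^{i,j}}\to g_i$ almost everywhere.

The corresponding left hand sides converge to $S>0$. By \eqref{eq.boundb} the shifts
$b_{i,j}$ from the smooth case are bounded, and along a subsequence they converge to
some $b_i$. Dominated convergence yields
\[
 \int g_{i,j}(y+b_{i,j})\,\gamma_{k_i}(\ud y)
 =\int g_{i,j}(y)\,e^{b_{i,j}\cdot y-\abs{b_{i,j}}^2/2}\,\gamma_{k_i}(\ud y)
 \to\int g_i(y+b_i)\,\gamma_{k_i}(\ud y),
\]
which proves the inequality.

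Finally, the function $a\mapsto\int g_i(y+a)\,\gamma_{k_i}(\ud y)$ is smooth, strictly
positive and log-concave. Its gradient at the origin is
$\int y\,g_i(y)\,\gamma_{k_i}(\ud y)$. If this vanishes, the function is maximal at the
origin.
\end{proof}

\section{Decoupling in Banach spaces}\label{sc.decoupling}

Let $X_1,\dots,X_m$ be non-zero, jointly Gaussian random variables in Banach spaces
$U_1,\dots,U_m$. Their joint law is allowed to be degenerate.

\begin{defin}
Weights $c_1,\dots,c_m>0$ are called \emph{admissible} for $X_1,\dots,X_m$ if
\[
 \Var\Big(\sum_{i=1}^mc_iq_i(X_i)\Big)\le\sum_{i=1}^mc_i\Var\big(q_i(X_i)\big)
\]
for all quadratic forms $q_i$ on $U_i$.
\end{defin}

By \eqref{eq.covq}, admissibility means that condition (a) of the next lemma holds
for all finite dimensional subspaces $F_i\subseteq G_{X_i}$. The lemma connects this
condition with \eqref{eq.frame}.

\begin{lemma}\label{le.algebra}
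For subspaces $F_1,\dots,F_m$ of a Euclidean space $F$ with orthogonal projections
$\Pi_i$ the following are equivalent:
\begin{itemize}
\item[(a)] $\hs{\sum_ic_iM_i}^2\le\sum_ic_i\hs{M_i}^2$ for all positive operators
 $M_i$ with range in $F_i$;
\item[(b)] $\sum_ic_i\hs{\Pi_iM\Pi_i}^2\le\hs{M}^2$ for all positive operators $M$ on $F$;
\item[(c)] the inequality in {\rm(b)} holds for all linear operators $M$ on $F$.
\end{itemize}
If these conditions hold, then they also hold for the subspaces $F_i^\nu$ of $F^\nu$,
for each $\nu\in\N$.
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b): with $M_i=\Pi_iM\Pi_i$ and $s=\sum_ic_i\hs{M_i}^2$ we have
$s=\tr(M\sum_ic_iM_i)\le\hs{M}s^{1/2}$.

(b) $\Rightarrow$ (a): with $M=\sum_ic_iM_i$ the Cauchy-Schwarz inequality gives
\[
 \hs{M}^2=\sum_ic_i\tr(M_i\Pi_iM\Pi_i)\le\Big(\sum_ic_i\hs{M_i}^2\Big)^{1/2}\hs{M}.
\]

(b) $\Rightarrow$ (c): take a singular value decomposition $M=\sum_ks_k\,v_k\otimes w_k$.
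The operators $M'=\sum_ks_k\,v_k\otimes v_k$ and $M''=\sum_ks_k\,w_k\otimes w_k$ are
positive and have the same Hilbert-Schmidt norm as $M$. Moreover,
\[
 \hs{\Pi_iM\Pi_i}^2=\sum_{k,l}s_ks_l\scapro{\Pi_iv_k}{v_l}\scapro{\Pi_iw_k}{w_l}
 \le\tfrac12\hs{\Pi_iM'\Pi_i}^2+\tfrac12\hs{\Pi_iM''\Pi_i}^2 .
\]

The implication (c) $\Rightarrow$ (b) is trivial. For the last assertion, write an
operator on $F^\nu$ as a $\nu\times\nu$ array of operators on $F$, apply (c) to each
entry and add the results.
\end{proof}

For $\nu\in\N$ let $(X_1^l,\dots,X_m^l)$, $l=1,\dots,\nu$, be independent copies of
$(X_1,\dots,X_m)$, and put $X_i^{(\nu)}:=(X_i^1,\dots,X_i^\nu)$.

\begin{theo}\label{th.main}
For $c_1,\dots,c_m>0$ the following are equivalent:
\begin{itemize}
\item[(a)] the weights $c_1,\dots,c_m$ are admissible;
\item[(b)] all functions $f_i\in\C(U_i)$ satisfy
\[
 E\Big[\prod_{i=1}^mf_i(X_i)^{c_i}\Big]
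 \le\prod_{i=1}^m\Big(\sup_{u\in U_i}E[f_i(X_i+u)]\Big)^{c_i};
\]
\item[(c)] all functions $f_i\in\C(U_i)$ which are centred for $X_i$ satisfy
\begin{equation}\label{eq.main}
 E\Big[\prod_{i=1}^mf_i(X_i)^{c_i}\Big]\le\prod_{i=1}^m\big(E[f_i(X_i)]\big)^{c_i};
\end{equation}
\item[(d)] all even functions $f_i\in\C(U_i)$ satisfy \eqref{eq.main};
\item[(e)] for every $\nu\in\N$, all closed symmetric convex sets $K_i\subseteq U_i^\nu$
satisfy
\[
 P\big(X_i^{(\nu)}\in K_i\text{ for all }i\big)
 \le\prod_{i=1}^mP\big(X_i^{(\nu)}\in K_i\big)^{c_i}.
\]
\end{itemize}
\end{theo}

\begin{proof}
(a) $\Rightarrow$ (b) and (c): expand $X_i=\sum_k\xi_{i,k}h_{i,k}$ as in
\eqref{eq.series}. Fix $N\in\N$ and let $k_i$ be the minimum of $N$ and the number of
terms. The remainder $R_i:=X_i-\sum_{k\le k_i}\xi_{i,k}h_{i,k}$ is Gaussian and
independent of $\xi_i:=(\xi_{i,1},\dots,\xi_{i,k_i})$. By Lemma \ref{le.prekopa},
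\[
 g_i(y):=E\Big[f_i\Big(R_i+\sum_{k\le k_i}y_kh_{i,k}\Big)\Big],\qquad y\in\R^{k_i},
\]
is log-concave, and $g_i(\xi_i)=E[f_i(X_i)\,|\,\xi_i]$.

Let $F_i\subseteq G_{X_i}$ be spanned by the components of $\xi_i$. An orthonormal
basis of $F:=F_1+\dots+F_m$ forms a standard Gaussian vector $\zeta$ in some $\R^n$,
and $\xi_i=A_i^\top\zeta$ with $A_i^\top A_i=\mathrm{Id}$. In this basis
$\Pi_i=A_iA_i^\top$, so that admissibility and Lemma \ref{le.algebra} imply
\eqref{eq.frame}. Proposition \ref{pro.finite} gives
\[
 E\Big[\prod_{i=1}^mE[f_i(X_i)\,|\,\xi_i]^{c_i}\Big]
 \le\prod_{i=1}^m\big(E[f_i(X_i+u_i)]\big)^{c_i},
 \qquad u_i:=\sum_{k\le k_i}b_{i,k}h_{i,k}.
\]
If $f_i$ is centred for $X_i$, then $E[\xi_ig_i(\xi_i)]=E[\xi_if_i(X_i)]=0$, and we can
take $u_i=0$. As $N\to\infty$, the conditional expectations converge boundedly and
almost surely to $f_i(X_i)$. This proves (b) and (c).

(b) $\Rightarrow$ (d): for even $f_i$ the function $u\mapsto E[f_i(X_i+u)]$ is even and,
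by Lemma \ref{le.prekopa}, log-concave. It is therefore maximal at $u=0$.

(c) $\Rightarrow$ (d): even functions are centred.

(d) $\Rightarrow$ (a): every non-negative, square integrable random variable $S$ obeys
\begin{equation}\label{eq.cumulant}
 \log E[e^{-\varepsilon S}]=-\varepsilon E[S]+\tfrac12\varepsilon^2\Var(S)+o(\varepsilon^2)
 \qquad\text{as }\varepsilon\downarrow0 .
\end{equation}
Insert $f_i=e^{-\varepsilon q_i}$ in \eqref{eq.main} and take logarithms. The terms of
order $\varepsilon$ agree, and those of order $\varepsilon^2$ give admissibility.

(a) $\Rightarrow$ (e): given quadratic forms on the spaces $U_i^\nu$ involve only
finitely many functionals on each $U_i$. These span finite dimensional spaces
$F_i\subseteq G_{X_i}$. By independence, the $\nu$ copies of $F=F_1+\dots+F_m$ are
mutually orthogonal. The last assertion of Lemma \ref{le.algebra} thus shows that the
weights are admissible for $X_1^{(\nu)},\dots,X_m^{(\nu)}$. Now apply (d) to these
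variables and to the indicators of the sets $K_i$.

(e) $\Rightarrow$ (d): we can assume that $E[f_i(X_i)]>0$ for all $i$. Put
\[
 S_i:=-\sum_{l=1}^\nu\log f_i(X_i^l),\qquad a_i:=-\nu\log E[f_i(X_i)]\ge0 .
\]
For $s\ge0$ the event $\{S_i\le s\}$ says that $X_i^{(\nu)}$ lies in a closed symmetric
convex set. By Markov's inequality its probability is at most $\min\{1,e^{s-a_i}\}$.
Since $e^{-c_iS_i}=\int_0^\infty\mathbf{1}_{\{S_i\le s\}}\,c_ie^{-c_is}\,\ud s$, Fubini's
theorem and (e) imply
\[
 \Big(E\Big[\prod_{i=1}^mf_i(X_i)^{c_i}\Big]\Big)^\nu
 \le\prod_{i=1}^m\int_0^\infty P(S_i\le s)^{c_i}c_ie^{-c_is}\,\ud s
 \le\prod_{i=1}^m(1+c_ia_i)\,e^{-c_ia_i}.
\]
Taking $\nu$-th roots and letting $\nu\to\infty$ completes the proof.
\end{proof}

Admissibility can be checked on an $m\times m$ matrix. Write $\rho_{ij}:=\rho(X_i,X_j)$.

\begin{coroll}\label{cor.matrix}
The weights $c_1,\dots,c_m>0$ are admissible if
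\begin{equation}\label{eq.matrix}
 \big(\rho_{ij}^2\big)_{i,j=1}^m\le\diag\big(c_1^{-1},\dots,c_m^{-1}\big)
\end{equation}
in the sense of symmetric matrices. This condition is also necessary if all $X_i$ are
real valued, or if $m=2$.
\end{coroll}

\begin{proof}
Let $M_i$ be attached to $q_i(X_i)$, and let $\Pi_i$ project onto the closure of
$G_{X_i}$. The operator $T=\Pi_i\Pi_j$ has norm $\rho_{ij}$, and thus
\[
 \tr(M_iM_j)=\tr(M_iTM_jT^*)\le\rho_{ij}^2\hs{M_i}\hs{M_j}.
\]
By \eqref{eq.covq}, admissibility follows from \eqref{eq.matrix} applied to the vector
with entries $c_i\hs{M_i}$.

Conversely, choose unit vectors $\eta_i\in G_{X_i}$ and numbers $y_i\ge0$. Admissibility
for $q_i(X_i)=y_ic_i^{-1}\eta_i^2$ reads
\[
 \sum_{i,j}(E[\eta_i\eta_j])^2y_iy_j\le\sum_ic_i^{-1}y_i^2 .
\]
In the two cases mentioned, the numbers $\abs{E[\eta_i\eta_j]}$ can be made
simultaneously as close to $\rho_{ij}$ as we wish. Since $\rho_{ij}^2\ge0$, the
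resulting inequality extends to all $y\in\R^m$.
\end{proof}

\begin{coroll}\label{cor.reverse}
Let $\ell_i:=\sum_{j=1}^m\rho_{ij}^2$. All closed convex sets $K_i\subseteq U_i$ satisfy
\[
 P(X_i\in K_i\text{ for all }i)\le\prod_{i=1}^m\sup_{u\in U_i}P(X_i+u\in K_i)^{1/\ell_i}.
\]
If the indicator of each $K_i$ is centred for $X_i$, in particular if the sets are
symmetric, then the suprema can be replaced by the values at $u=0$.
\end{coroll}

\begin{proof}
From $2y_iy_j\le y_i^2+y_j^2$ we get \eqref{eq.matrix} for $c_i=1/\ell_i$. Apply parts
(b) and (c) of Theorem \ref{th.main}.
\end{proof}

This proves the upper bound in \eqref{eq.intro2}. It is an equality if the pairs
$(X_i,K_i)$ fall into independent groups, each consisting of repetitions of one pair.

\begin{example}
For two variables with maximal correlation $\rho$ and closed symmetric convex sets we
obtain
\[
 P(X_1\in K_1,\,X_2\in K_2)\le\big(P(X_1\in K_1)\,P(X_2\in K_2)\big)^{1/(1+\rho^2)} .
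\]
By Theorem \ref{th.main}(e) and Corollary \ref{cor.matrix}, no larger exponent is valid
in all dimensions. For Borel sets, hypercontractivity gives the exponent $1/(1+\rho)$.
\end{example}

\begin{example}
Suppose that all $X_i$ have the same law, and put $m_*:=\sum_i1/\ell_i\in[1,m]$. Then
\[
 P(\norm{X_1}\le t)^m\le P\big(\max_i\norm{X_i}\le t\big)\le P(\norm{X_1}\le t)^{m_*}
 \qquad\text{for all }t\ge0 .
\]
Thus the maximum stochastically dominates that of $\lfloor m_*\rfloor$ independent
copies. In particular, \v{S}id\'ak's simultaneous two-sided test at nominal level
$\alpha$ has true level between $1-(1-\alpha)^{m_*/m}$ and $\alpha$.
\end{example}

\section{Stationary processes}\label{sc.stationary}

Let $(X_k:\,k\in\Z^d)$ be a real valued, stationary Gaussian process with covariance
$r(k)=E[X_0X_k]$ and $r(0)=1$. We first identify the exact range of \eqref{eq.KLS} for
even log-concave functions.

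\begin{theo}\label{th.stationary}
For $p>0$ the following are equivalent:
\begin{itemize}
\item[(a)] $\sum_{k\in\Z^d}r(k)^2\le p$;
\item[(b)] inequality \eqref{eq.KLS} holds for all finite $\Lambda\subseteq\Z^d$ and all
even $f_k\in\C(\R)$;
\item[(c)] for all finite $\Lambda\subseteq\Z^d$, all $\nu\in\N$ and all closed symmetric
convex sets $K_k\subseteq\R^\nu$,
\[
 P\big(X_k^{(\nu)}\in K_k\text{ for all }k\in\Lambda\big)
 \le\prod_{k\in\Lambda}P\big(X_0^{(\nu)}\in K_k\big)^{1/p}.
\]
\end{itemize}
If these conditions hold, then \eqref{eq.KLS} is valid for all $f_k\in\C(\R)$ such that
$f_k^p$ is centred for $X_k$.
\end{theo}

\begin{proof}
Apply Theorem \ref{th.main} and Corollary \ref{cor.matrix} with $c_k=1/p$ to the
functions $f_k^p$. For a fixed $\Lambda$, each of (b) and (c) is equivalent to
$p\ge p_\Lambda$, where $p_\Lambda$ is the operator norm of the matrix
$(r(k-l)^2)_{k,l\in\Lambda}$. The last assertion also holds under this condition.
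Estimating row sums gives $p_\Lambda\le\sum_kr(k)^2$. For $\Lambda=\{1,\dots,n\}^d$ the
constant vector gives
\[
 p_\Lambda\ge\sum_{k\in\Z^d}r(k)^2\prod_{j=1}^d\Big(1-\frac{\abs{k_j}}{n}\Big)_+,
\]
and the right hand side increases to $\sum_kr(k)^2$ as $n\to\infty$.
\end{proof}

The next result shows that both assumptions on the functions are needed. Spectral
densities are taken with respect to the normalised Lebesgue measure on the torus.

\begin{prop}\label{pro.needed}
Let $p>0$. If \eqref{eq.KLS} holds for all finite $\Lambda$ and either for all
$f_k\in\C(\R)$ or for all bounded, continuous, even $f_k\ge0$, then the process has a
spectral density which is bounded by $p$.
\end{prop}

\begin{proof}
Let $\Sigma=(r(k-l))_{k,l\in\Lambda}$. In the first case take
$f_k(x)=\min\{e^{a_kx},N\}$, which is a multiple of an element of $\C(\R)$. Letting
$N\to\infty$ gives $a^\top\Sigma a\le p\abs{a}^2$ for all $a\in\R^\Lambda$.

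In the second case take $f_k(x)=\min\{e^{\varepsilon x^2},N\}$ with
$0<2\varepsilon p<1$. The right hand side of \eqref{eq.KLS} is bounded in $N$. Hence
$E[\exp(\varepsilon\sum_{k\in\Lambda}X_k^2)]<\infty$, which forces
$2\varepsilon\norm{\Sigma}<1$.

In both cases $\norm{\Sigma}\le p$ for every $\Lambda$. Thus the integral of
$\abs{\phi}^2$ against the spectral measure is at most $p$ times its integral against
the Lebesgue measure, for each trigonometric polynomial $\phi$. The assertion follows.
\end{proof}

Conversely, a spectral density $g\le p$ implies \eqref{eq.KLS} for all non-negative
Borel functions by \cite[Th.~1]{CDP}. Since $g$ has integral one,
\[
 \sum_kr(k)^2=\int g^2\le\operatorname{ess\,sup}g\le\sum_k\abs{r(k)} .
\]
So the exponent of Theorem \ref{th.stationary} is never larger than those of \cite{CDP}
and \cite{KLS}.

\begin{example}
The massless Gaussian free field on $\Z^d$, $d\ge3$, has an unbounded spectral density,
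and its correlations are of order $\abs{k}^{2-d}$. It never satisfies \eqref{eq.KLS} for
all Borel functions with an exponent independent of $\Lambda$. It does so for even
log-concave functions exactly if $d\ge5$.
\end{example}

\begin{example}
Let $p=\sum_kr(k)^2<\infty$ and let $V:\R\to[0,\infty)$ be even and convex. Markov's
inequality and \eqref{eq.KLS} with $f_k=e^{-\lambda V/p}$ yield
\[
 P\Big(\sum_{k\in\Lambda}V(X_k)\le a\abs{\Lambda}\Big)
 \le\exp\Big(-\frac{\abs{\Lambda}}{p}\sup_{\lambda\ge0}
 \big(-\lambda a-\log E[e^{-\lambda V(X_0)}]\big)\Big).
\]
This is Cram\'er's bound for an independent sample of size $\abs{\Lambda}/p$.
\end{example}

Klein, Landau and Shucker also treat continuous time, with the exponent $\int\abs{r}$.
The counterpart of Theorem \ref{th.stationary} reads as follows.

\begin{theo}
Let $(X(t):\,t\in\R^d)$ be a real valued, stationary Gaussian process with continuous
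paths and covariance $r$, where $r(0)=1$. For $p>0$ the following are equivalent:
\begin{itemize}
\item[(a)] $\int_{\R^d}r(t)^2\,\ud t\le p$;
\item[(b)] for all $T>0$ and all even, convex functions $V:\R\to[0,\infty)$,
\[
 E\Big[\exp\Big(-\int_{[0,T]^d}V(X(t))\,\ud t\Big)\Big]
 \le\big(E[e^{-pV(X(0))}]\big)^{T^d/p}.
\]
\end{itemize}
\end{theo}

\begin{proof}
(a) $\Rightarrow$ (b): let $\delta=T/n$, and let $Y_k$ be the average of $X$ over the
cube $Q_k=\delta k+[0,\delta]^d$. The process $(Y_k)$ is stationary, and
$\sigma^2:=E[Y_0^2]\to1$ as $n\to\infty$. By Jensen's inequality,
\[
 \sum_k\big(E[Y_0Y_k]\big)^2
 \le\delta^{-2d}\sum_k\int_{Q_0}\int_{Q_k}r(t-s)^2\,\ud t\,\ud s\le p\,\delta^{-d},
\]
and also $\int_{Q_k}V(X(t))\,\ud t\ge\delta^dV(Y_k)$. Apply Theorem \ref{th.stationary}
to $(Y_k/\sigma)$, with the exponent $p\delta^{-d}\sigma^{-4}$ and the functions
$f_k(x)=e^{-\delta^dV(\sigma x)}$. It bounds the left hand side of (b) by
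\[
 \Big(E\big[\exp\big(-p\sigma^{-4}V(\sigma X(0))\big)\big]\Big)^{T^d\sigma^4/p}.
\]
Now let $n\to\infty$.

(b) $\Rightarrow$ (a): for $V(x)=\varepsilon x^2$ the expansion \eqref{eq.cumulant} gives
\[
 \int_{[0,T]^d}\int_{[0,T]^d}r(t-s)^2\,\ud t\,\ud s\le p\,T^d .
\]
Divide by $T^d$ and let $T\to\infty$.
\end{proof}

\section{Example: fractional Brownian motion}\label{sc.fbm}

Let $(B(t):\,t\ge0)$ be a real valued fractional Brownian motion with Hurst parameter
$H\in(0,1)$. We cut its path into the pieces
\[
 X_k:=\big(B(k+t)-B(k):\,t\in[0,1]\big),\qquad k=0,1,2,\dots,
\]
which form a stationary Gaussian sequence in $U=C[0,1]$. Let $p_n$ be the smallest
$p>0$ such that
\begin{equation}\label{eq.fbm}
 E\Big[\prod_{k=0}^{n-1}f_k(X_k)\Big]\le\prod_{k=0}^{n-1}\norm{f_k(X_0)}_{L^p}
 \qquad\text{for all even }f_k\in\C(U).
\end{equation}

\begin{theo}
Up to factors which depend only on $H$, we have for $n\ge2$
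\[
 p_n\asymp
 \begin{cases}
  1&\text{if }H<3/4,\\
  \log n&\text{if }H=3/4,\\
  n^{4H-3}&\text{if }H>3/4.
 \end{cases}
\]
\end{theo}

\begin{proof}
By Theorem \ref{th.main}, $p_n$ is the smallest $p$ for which the constant weights $1/p$
are admissible. The quadratic forms $q_k(u)=u(1)^2$ show that
\[
 p_n\ge\frac1n\sum_{j,k=0}^{n-1}r(j-k)^2,\qquad
 r(k):=\tfrac12\big(\abs{k+1}^{2H}+\abs{k-1}^{2H}-2\abs{k}^{2H}\big).
\]
We have $r(0)=1$, and $r(k)\sim H(2H-1)k^{2H-2}$ for $H\ne1/2$. This gives the lower
bounds.

Corollary \ref{cor.matrix} implies $p_n\le1+2\sum_{k=1}^{n-1}\rho(X_0,X_k)^2$. Since
$\rho(X_0,X_1)\le1$, the upper bounds follow once we have shown that
\begin{equation}\label{eq.rhok}
 \rho(X_0,X_k)\le Ck^{2H-2}\qquad\text{for all }k\ge2 .
\end{equation}
Here and below, $C$ denotes constants which depend only on $H$.

For a step function $\phi$ supported in $[0,1]$ put
$\xi_k(\phi):=\int\phi(t-k)\,\ud B(t)$. These variables are dense in $G_{X_k}$. Their
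variance $\norm{\phi}_H^2$ is a positive multiple of
$\int\abs{\hat\phi(\omega)}^2\abs{\omega}^{1-2H}\,\ud\omega$, see \cite{PT}. Fix a smooth
function $\chi$ which equals one on $[0,1]$ and is supported in $J:=[-1/4,5/4]$. For
$w\in C^1(J)$ we split the following integral at $\abs{\omega}=1$ and obtain
\[
 \int\abs{\widehat{\chi w}(\omega)}^2\abs{\omega}^{2H-1}\,\ud\omega
 \le C\big(\norm{\chi w}_{L^1}^2+\norm{(\chi w)'}_{L^2}^2\big)\le C\norm{w}_{C^1(J)}^2 .
\]
Plancherel's theorem and the Cauchy-Schwarz inequality then give
\begin{equation}\label{eq.duality}
 \Big\lvert\int_0^1\phi(s)w(s)\,\ud s\Big\rvert\le C\norm{\phi}_H\norm{w}_{C^1(J)} .
\end{equation}
For $k\ge2$ and step functions $\phi,\psi$ supported in $[0,1]$, differentiating the
covariance of $B$ yields
\[
 E[\xi_0(\phi)\xi_k(\psi)]=H(2H-1)\int_0^1\int_0^1\phi(s)\psi(t)\,\kappa(s,t)\,\ud t\,\ud s,
\]
where $\kappa(s,t):=(k+t-s)^{2H-2}$. On $J\times J$ we have $k+t-s\ge k/4$, so that
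$\kappa$ and its derivatives up to order two are bounded by $Ck^{2H-2}$. By
\eqref{eq.duality} in the variable $t$, the function
$w(s):=\int_0^1\psi(t)\kappa(s,t)\,\ud t$ satisfies
$\norm{w}_{C^1(J)}\le Ck^{2H-2}\norm{\psi}_H$. A second application of
\eqref{eq.duality} proves \eqref{eq.rhok}.
\end{proof}

For comparison, suppose that the inequality in \eqref{eq.fbm} holds for all
non-negative Borel functions. The choice $f_k(u)=e^{u(1)}$ gives
$n^{2H}=E[B(n)^2]\le pn$, that is $p\ge n^{2H-1}$. In the range $1/2<H<3/4$, therefore,
arbitrary functionals of the path pieces require an exponent which grows polynomially in
$n$, whereas symmetric convex constraints decouple with a bounded one.

\begin{thebibliography}{99}

\bibitem{AR} G.~Aishwarya and L.~Rotem.
New Brunn-Minkowski and functional inequalities via convexity of entropy.
arXiv:2311.05446.

\bibitem{BE} D.~Bakry and M.~\'Emery.
Diffusions hypercontractives.
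In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206.
Springer, 1985.

\bibitem{Bogachev} V.~I. Bogachev.
\emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including
inequalities for log concave functions, and with an application to the diffusion equation.
\emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{BM} P.~Breuer and P.~Major.
Central limit theorems for non-linear functionals of Gaussian fields.
\emph{J. Multivariate Anal.}, 13:425--441, 1983.

\bibitem{CC} E.~A. Carlen and D.~Cordero-Erausquin.
Subadditivity of the entropy and its relation to Brascamp-Lieb type inequalities.
\emph{Geom. Funct. Anal.}, 19:373--405, 2009.

\bibitem{CLL} E.~A. Carlen, E.~H. Lieb and M.~Loss.
A sharp analog of Young's inequality on $S^N$ and related entropy inequalities.
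\emph{J. Geom. Anal.}, 14:487--520, 2004.

\bibitem{CDP} W.-K. Chen, N.~Dafnis and G.~Paouris.
Improved H\"older and reverse H\"older inequalities for Gaussian random vectors.
\emph{Adv. Math.}, 280:643--689, 2015.

\bibitem{ELS} R.~Eldan, J.~Lehec and Y.~Shenfeld.
Stability of the logarithmic Sobolev inequality via the F\"ollmer process.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:2253--2269, 2020.

\bibitem{GRS} F.~Guerra, L.~Rosen and B.~Simon.
The $P(\phi)_2$ Euclidean quantum field theory as classical statistical mechanics.
\emph{Ann. of Math.}, 101:111--259, 1975.

\bibitem{KLS} A.~Klein, L.~J. Landau and D.~S. Shucker.
Decoupling inequalities for stationary Gaussian processes.
\emph{Ann. Probab.}, 10:702--708, 1982.

\bibitem{KLSh} J.~Kuelbs, W.~V. Li and Q.-M. Shao.
Small ball probabilities for Gaussian processes with stationary increments under
H\"older norms.
\emph{J. Theoret. Probab.}, 8:361--386, 1995.

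\bibitem{MNT} E.~Milman, S.~Nakamura and H.~Tsuji.
The Gaussian conjugate Rogers-Shephard inequality.
arXiv:2602.07981.

\bibitem{NT} S.~Nakamura and H.~Tsuji.
The Gaussian correlation inequality for centered convex sets and the case of equality.
Preprint, 2025.

\bibitem{Nelson} E.~Nelson.
The free Markoff field.
\emph{J. Funct. Anal.}, 12:211--227, 1973.

\bibitem{PT} V.~Pipiras and M.~S. Taqqu.
Integration questions related to fractional Brownian motion.
\emph{Probab. Theory Related Fields}, 118:251--291, 2000.

\bibitem{Prekopa} A.~Pr\'ekopa.
On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{Royen} T.~Royen.
A simple proof of the Gaussian correlation conjecture extended to some multivariate
gamma distributions.
\emph{Far East J. Theor. Stat.}, 48:139--145, 2014.

\bibitem{Sidak} Z.~\v{S}id\'ak.
Rectangular confidence regions for the means of multivariate normal distributions.
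\emph{J. Amer. Statist. Assoc.}, 62:626--633, 1967.

\bibitem{Weber13} M.~Weber.
On small deviations of stationary Gaussian processes and related analytic inequalities.
\emph{Sankhya A}, 75:139--170, 2013.

\bibitem{Weber18} M.~Weber.
An application of Brascamp-Lieb's inequality.
arXiv:1810.04402.

\bibitem{Weber24} M.~Weber.
Decoupling inequalities and decoupling coefficients of Gaussian processes.
\emph{Sankhya A}, 86:661--698, 2024.

\end{thebibliography}

\end{document}
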